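# Robin eigenvalues of arbitrary curvilinear polygons up to a bounded error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every eigenvalue of the Robin Laplacian with large attractive parameter $\gamma$ on a curvilinear polygon up to $O(1)$, with no assumption on the angles or the curvature. For the corner-induced eigenvalues, the known remainder $O(\gamma^{4/3})$ is replaced by an explicit term of order $\gamma$ plus $O(1)$. The other eigenvalues are governed by a Schrödinger operator on the boundary. It has an explicit $\delta$-interaction at corners of opening $\pi/3,\pi/5,\dots$ and a Dirichlet condition at all other corners. We also prove Weyl laws with bounded remainder.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain whose boundary consists of finitely many arcs (sides), each $C^4$ up to its endpoints (vertices). The interior angle at a vertex $v$ is $2\theta_v\in(0,2\pi)$. We allow $\theta_v=\pi/2$. By adding such flat vertices we may assume that every boundary component has at least two vertices.

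Let $\kappa$ be the curvature (positive for a disc), $\kappa_v^\pm$ its one-sided limits at $v$, and $\kappa_*=\sup\kappa$. Let $Q^\gamma$ be the operator in $L^2(\Omega)$ with form
$$\int_\Omega|\nabla u|^2-\gamma\int_{\partial\Omega}u^2,\qquad u\in H^1(\Omega).$$
We write $E_n(\cdot)$ for the $n$-th eigenvalue and $\mathcal N(\cdot,\lambda)$ for the number of eigenvalues less than $\lambda$. We study $\gamma\to+\infty$. Put
$$K(\theta)=\#\{m\ge1:(2m-1)\theta<\pi/2\},\qquad K=\sum_vK(\theta_v).$$
A vertex is *resonant* if $2\theta_v\in\{\pi,\pi/3,\pi/5,\dots\}$.

### Known results

- **Smooth domains.** Pankrashkin and Popoff [9] proved $E_n(Q^\gamma)=-\gamma^2+E_n(-\partial_s^2-\gamma\kappa)+O(1)$.
- **Sectors.** For half-angle $\theta$ and $\gamma=1$, the discrete eigenvalues are $-\sin^{-2}((2m-1)\theta)$, $m\le K(\theta)$. Ursell [11] found the eigenfunctions, and Komech, Merzon and Zhevandrov [5] proved that there are no others. See also [7].
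- **The first $K$ eigenvalues.** Extending [6], Khalile [3] proved that they equal $\gamma^2$ times the sector eigenvalues up to $O(\gamma^{4/3})$, with an exponentially small error for straight sides. She also obtained the two Weyl laws of Theorem 3 below, with remainders $O(\gamma^\varepsilon)$ and $O(\gamma^{1/4})$.
- **The next eigenvalues.** Khalile, Ourmières-Bonafos and Pankrashkin [4] described $E_{K+n}(Q^\gamma)$ under a non-resonance condition on the corners, in two cases. If $\kappa_*$ is not attained at a vertex, their error is $O(1)$. If each side has constant curvature, it is $O(\gamma^{-1/2}\log\gamma)$. Pankrashkin [8] recently showed that their condition fails exactly for the openings $\pi/3,\pi/5,\dots$.

These works leave open the second term for the first $K$ eigenvalues, polygons with resonant corners (apart from the explicitly solvable equilateral triangle), and variable curvature whose maximum lies at a corner. We treat all three cases. This answers the planar part of [1, Open problem 4.19] to precision $O(1)$.

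### New results

For a half-angle $\theta$ put
$$c_j=\cos((2j-1)\theta),\qquad \Sigma_m=\sum_{i,j=1}^m\frac1{c_i+c_j},\qquad\Sigma_0=0.$$

**Theorem 1.** For each vertex $v$ and $1\le m\le K(\theta_v)$ let
$$\mathcal E_{v,m}(\gamma)=-\frac{\gamma^2+(\kappa_v^++\kappa_v^-)\,c_m(\Sigma_{m-1}+\Sigma_m)\,\gamma}{\sin^2((2m-1)\theta_v)},$$
where $c_j,\Sigma_j$ are computed for $\theta_v$. For $n\le K$, the eigenvalue $E_n(Q^\gamma)$ differs by $O(1)$ from the $n$-th smallest of these numbers.

For example, $\mathcal E_{v,1}=-\big(\gamma^2+\tfrac12(\kappa_v^++\kappa_v^-)\gamma\big)/\sin^2\theta_v$.

At a resonant vertex put
$$\sigma_v=4\Sigma_{K(\theta_v)}+4\sum_{j=1}^{K(\theta_v)}\frac1{c_j}.$$
Thus $\sigma_v=0$ at a flat vertex and $\sigma_v=4\sqrt3$ for the opening $\pi/3$. Let $L_\gamma$ be the operator in $L^2(\partial\Omega)$ with form
$$\int_{\partial\Omega}\Big(f'^2-\big(\gamma\kappa+\tfrac12\kappa^2\big)f^2\Big)ds-\kappa_*\sum_{v\text{ resonant}}\sigma_vf(v)^2 .$$
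Its form domain consists of the continuous functions that are $H^1$ on each side and vanish at the non-resonant vertices.

**Theorem 2.** Let $\Lambda_n=1+|E_n(L_\gamma)+\gamma\kappa_*|$. There are $c,C>0$ such that, for all large $\gamma$ and all $n$ with $\Lambda_n\le c\gamma^2$,
$$\big|E_{K+n}(Q^\gamma)+\gamma^2-E_n(L_\gamma)\big|\le C\Lambda_n^{3/2}/\gamma .$$
For fixed $n$ the right-hand side is:

- $O(1)$ for every curvilinear polygon;
- $O(\gamma^{-1/4})$ if $\kappa_*$ is attained in the interior of a side;
- $O(\gamma^{-1})$ if $\kappa=\kappa_*$ on some arc.

**Theorem 3.** For $E\in(-1,0)$,
$$\mathcal N(Q^\gamma,E\gamma^2)=\frac{|\partial\Omega|\sqrt{1+E}}\pi\,\gamma+O(1).$$
If $a\in\mathbb R$ and $\kappa'\neq0$ at every point of a closed side where $\kappa=-a$, then
$$\mathcal N(Q^\gamma,-\gamma^2+a\gamma)=\frac{\sqrt\gamma}\pi\int_{\partial\Omega}\sqrt{(\kappa+a)_+}\,ds+O(1).$$

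**Examples.** For any polygon with straight sides,
$$E_{K+n}(Q^\gamma)=-\gamma^2+E_n(-\partial_s^2)+O(1/\gamma),$$
with Dirichlet conditions at the non-resonant vertices only. This remainder is optimal: for the unit square, separation of variables gives $E_5=-\gamma^2+\pi^2+4\pi^2/\gamma+O(\gamma^{-2})$.

For the intersection of two unit discs with corner openings $\pi/3$, we have $K=2$ and
$$E_3(Q^\gamma)=-\gamma^2-\gamma-\tfrac12-x^2+O(1/\gamma),\qquad x\tanh(\pi x/6)=2\sqrt3 .$$

**Method.** We lift boundary functions into $\Omega$ and remove the remaining directions by a Schur complement argument based on a Hardy inequality. Identification maps of this kind appear in [4, 10]. That threshold solutions determine vertex conditions is familiar from thin waveguides [2].

Functions on $\Omega$, on sectors and on their boundaries are real-valued. The positive constants $c,C$ may change from line to line.

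## 2. The sector

Let $S=\{|\arg x|<\theta\}$, with outer normal $\nu$, and let $e_\varphi=(\cos\varphi,\sin\varphi)$. Consider
$$\Delta u=\omega^2u\ \text{ in }S,\qquad\partial_\nu u=u\ \text{ on }\partial S.\tag{1}$$
If $(2m-1)\theta\le\pi/2$ and $\omega=1/\sin((2m-1)\theta)$, Ursell's solution is
$$U=\sum_{|j|<m}a_{|j|}e^{-\omega x\cdot e_{2j\theta}},\qquad a_0\ne0,\quad a_j=a_{j-1}\frac{\omega\sin((2j-1)\theta)-1}{\omega\sin((2j-1)\theta)+1}.$$
Indeed, $a_m=0$, and the terms with indices $j$ and $1-j$ together satisfy the boundary condition on the upper ray. The trace $U_0(s)$ of $U$ on either ray is a combination of $e^{-p_js}$, where $p_j=\omega c_j$ and $1\le j\le m$.

For each ray use Cartesian coordinates $(s,t)$, along the ray and along its inner normal. If $\omega>1$, then $U$ decays exponentially. If $\omega=1$, the terms with $|j|=m-1$ are multiples of $e^{-t}$ and the others decay exponentially. In that case we normalize $U$ by $U_0(\infty)=\sqrt2$.

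The classification in the next lemma is essentially known [5, 8]. We need it in a weighted class, together with the zeros of a Laplace transform, so we give a direct proof. It uses a functional equation of Malyuzhinets type (cf. [7]) and a Jensen–Littlewood count of zeros.

**Lemma 4.** Let $\theta<\pi/2$ and $\omega\ge1$. Let $u\ne0$ be a weak solution of (1) with $u/(1+|x|)\in H^1(S)$. Then $\omega=1/\sin((2m-1)\theta)$ for some $m$ with $(2m-1)\theta\le\pi/2$, and $u$ is a multiple of $U$. Moreover,
$$\int_0^\infty U_0(s)e^{-ps}ds=\text{const}\cdot\frac{\Theta(p)}{p+p_m},\qquad\Theta(p)=\prod_{j<m}\frac{p-p_j}{p+p_j}.\tag{2}$$

*Proof.* We treat the even and odd parts in $x_2$ separately, so let $u\neq0$ have parity $\iota=\pm1$. Let $F$ be the Laplace transform of its trace on the upper ray. Then $F\not\equiv0$, since otherwise the extension of $u$ by zero would be an analytic solution in $\mathbb R^2$. The trace theorem gives
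$$|F(p)|\le C\big((\operatorname{Re}p)^{-1/2}+(\operatorname{Re}p)^{-3/2}\big).$$
Hence $G(z)=F(\omega\cos z)$ is even and holomorphic in $|\operatorname{Re}z|<\pi/2$, real on the real axis, and bounded on closed substrips. Also $(1-\sin z)G(z)\to0$ as $z\uparrow\pi/2$.

Write $\omega=1/\sin\beta$ with $0<\beta\le\pi/2$. Green's formula for $u$ and $\exp(-\omega x\cdot e_{z+\theta})$ gives
$$(\sin\beta-\sin(z+2\theta))\,G(z+2\theta)=-\iota\,(\sin\beta+\sin z)\,G(z)\tag{3}$$
for real $z\in(-\pi/2,\pi/2-2\theta)$, and hence in the corresponding strip.

Let $x_0=-\theta+\delta_1$ and $x_1=\theta+\delta_1$, where $\delta_1>0$ is arbitrarily small and $G$ has no zeros with real part $x_0$ or $x_1$. Let $n\le\infty$ be the number of zeros between these two lines, counted with multiplicity.

For $x\in(0,\pi/2)\setminus\{\beta\}$, the argument of $\sin(x+iy)-\sin\beta$ changes by $\pi-2x-2\pi\mathbf 1_{x<\beta}$ as $y$ runs over $\mathbb R$. By (3), the argument of $G(x_1+iy)/G(x_0+iy)$ therefore changes by $4\theta-2\pi+2\pi j$. Here $j=0,1,2$ according as $\beta<\theta$, $\beta=\theta$, $\beta>\theta$.

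The function $I(y)=\int_{x_0}^{x_1}\log|G(x+iy)|\,dx$ is continuous, bounded above, and smooth off a discrete set. Apply the argument principle to $[x_0,x_1]\times[-y,y]$. By the Cauchy–Riemann equations each horizontal side contributes $I'(y)$. Thus
$$I'(y)\to\pi(n+1-j)-2\theta\qquad(y\to\infty).$$
This limit cannot be positive, and $2\theta<\pi$, so $n\le j-1$. In particular $\beta\ge\theta$, and $n=0$ if $\beta=\theta$.

Suppose $\beta>\theta$, so that $n\le1$. Equation (3) gives $G(\beta-2\theta)=0$; take a limit if $\beta=\pi/2$. It also shows that a real zero $z>\theta$ produces the zero $z-2\theta$. Iterating, we reach a zero in $(-\theta,\theta]$. A zero in $(-\theta,\theta)$ would give $n\ge2$, because $G$ is even. So the last zero is $\theta$. This proves $\beta=(2m-1)\theta$ and $F(p_j)=0$ for $j<m$.

In both cases $(\sin\beta-\sin z)G(z)$ has a simple zero at $\theta$. By (3) this function has parity $-\iota$ about $\theta$, so $\iota=1$. Also $G(0)\ne0$ for every nonzero solution, so the solution space is one-dimensional. Finally, the transform of $U_0$ is a polynomial of degree less than $m$ divided by $\prod_{j\le m}(p+p_j)$. Its zeros give (2). ∎

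For a locally Lipschitz vector field $X$ put
$$D_X(u)=(|\nabla u|^2+\omega^2u^2)\operatorname{div}X-2\nabla u\cdot(DX)\nabla u .$$
We use Rellich's identity
$$D_X(U)=\operatorname{div}\big[(|\nabla U|^2+\omega^2U^2)X-2(X\cdot\nabla U)\nabla U\big].\tag{4}$$
For a small fixed $\delta>0$, let $S^R$ be the bounded part of $S$ cut off by the two segments $\{s=R,\ 0\le t\le\delta R\}$ and the arc centred at $0$ that joins their ends.

**Lemma 5.** If $\omega>1$, then
$$\int_0^\infty s^2\big(U_0'^2+(\omega^2-1)U_0^2\big)ds=2\omega^2c_m(\Sigma_{m-1}+\Sigma_m)\,\|U\|^2.\tag{5}$$
If $\omega=1$, then, as $R\to\infty$,
$$\int_0^\infty s^2U_0'^2\,ds=4\Sigma_{m-1},\qquad\int_{S^R}U^2=2R-4\sum_{j<m}\frac1{c_j}+o(1).\tag{6}$$

*Proof.* For $\theta=\pi/2$ we have $U=\sqrt2e^{-t}$, so (2) holds in this case too.

Integrate (4) with $X=x$ over $S^R$. Each ray contributes $\int_0^RU_0^2-RU_0(R)^2$. Each segment contributes $RU_0(R)^2+o(1)$, and the arc contributes $o(1)$. Hence
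$$\omega^2\int_{S^R}U^2=\int_0^RU_0^2+o(1).\tag{7}$$

Let $\omega>1$, and scale $U$ so that the transform in (2) is $F=\Theta/(p+p_m)$. Then $|F(iy)|^2=(y^2+p_m^2)^{-1}$ and $p_m^2=\omega^2-1$. Plancherel's theorem and (7) give $\|U\|^2=1/(2\omega^3c_m)$. The left side of (5) equals
$$\int\big((sU_0)'^2+p_m^2(sU_0)^2\big)ds=\frac1{2\pi}\int\Big|\frac{F'}F(iy)\Big|^2dy,\qquad\frac{F'}F=\sum_{j<m}\frac1{p-p_j}-\sum_{j\le m}\frac1{p+p_j}.$$
The two sums are Fourier transforms of sums of exponentials supported on opposite half-lines. The integral is therefore $(\Sigma_{m-1}+\Sigma_m)/\omega$, which proves (5).

Let $\omega=1$. The transform of $U_0$ is $\sqrt2\,\Theta(0)\Theta(p)/p$, and that of $sU_0'$ is $-\sqrt2\,\Theta(0)\Theta'(p)$. The same computation gives the first formula in (6).

The function $U_0-\sqrt2$ is a combination of the $e^{-p_js}$ with $j<m$, so it is orthogonal to $U_0$ by (2). Thus
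$$\int_0^\infty(U_0^2-2)=\sqrt2\int_0^\infty(U_0-\sqrt2)=2\,\frac{\Theta'(0)}{\Theta(0)}=-4\sum_{j<m}\frac1{c_j}.$$
Now use (7). ∎

## 3. Coordinates and a lower bound

### Scaling

Let $h=1/\gamma$ be small and $\Omega_h=\gamma\Omega$. Then $h^2Q^\gamma$ is unitarily equivalent to the operator of the form
$$q(u)=\int_{\Omega_h}|\nabla u|^2-\int_{\partial\Omega_h}u^2 .$$
The trace inequality gives $q(u)\ge\frac12\|\nabla u\|^2-C\|u\|^2$, uniformly in $h$.

The curvature $k(s)=h\kappa(hs)$ of $\partial\Omega_h$ satisfies $k=O(h)$ and $k'=O(h^2)$. Put
$$E_*=1+h\kappa_*+\tfrac12h^2\kappa_*^2,\qquad V=E_*-1-k-\tfrac12k^2,\qquad B(u)=q(u)+E_*\|u\|^2 .$$
Then $V\asymp h(\kappa_*-\kappa)$, so $0\le V\le Ch$. On $\partial\Omega_h$ define
$$\ell_0(g)=\int(g'^2+Vg^2),\qquad\ell(g)=\ell_0(g)-h\kappa_*\sum_{v\text{ resonant}}\sigma_vg(v)^2,$$
on the rescaled form domain $\mathcal Q$ of $L_\gamma$. The operator $L$ of $\ell$ is unitarily equivalent to $h^2(L_\gamma+\gamma\kappa_*+\kappa_*^2/2)$. We write $B_\lambda=B-\lambda\|\cdot\|^2$ and $\ell_\lambda=\ell-\lambda\|\cdot\|^2$.

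### Collars and charts

Let $d(s)$ be the arc distance to the nearest endpoint of the side containing $s$. Let $\rho(x)$ be $1$ plus the distance from $x$ to the vertices.

Along each side use tubular coordinates $\Gamma(s)+tn(s)$, with $n$ the inner normal. Their Jacobian is $w=1-kt$. For small fixed $\delta$, the collars $\{0<t<\delta d(s)\}$ are embedded and disjoint. On their union $T$ we have $\frac12\le w\le\frac32$ and $\rho\asymp1+d$.

Place a vertex $v$ of $\Omega$ at the origin, with tangent sector $S$. Let $\Phi_\pm(s,t)=\Gamma_\pm(s)+tn_\pm(s)$ be the tubular maps of its two sides, viewed as maps on narrow cones about the two rays of $S$. They are $C^3$, and in the respective Cartesian coordinates
$$\Phi_\pm(x)=x+X_\pm+O(|x|^3),\qquad X_\pm=\kappa_v^\pm\,(-st,\ s^2/2).\tag{8}$$
Choose smooth cutoffs $\alpha_\pm$, homogeneous of degree $0$, with disjoint supports in these cones and equal to $1$ on smaller cones. Decreasing $\delta$, we may assume that the smaller cones contain $\{0\le t\le\delta s\}$. Put
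$$\Phi=x+\sum_\pm\alpha_\pm(\Phi_\pm-x),\qquad X=\sum_\pm\alpha_\pm X_\pm .$$
Then $D\Phi=I+DX+O(|x|^2)$. So $\Phi$ is a local $C^1$ diffeomorphism taking $S$ to $\Omega$ near $0$, and it preserves boundary arc length.

We use $h^{-1}\Phi(hx)$, $|x|<c/h$, as a chart of $\Omega_h$ at $v$. On $T$ it agrees with the tubular coordinates. In this chart the form $q(u)+\omega^2\|u\|^2$ has the flat boundary term and the volume density
$$|\nabla u|^2+\omega^2u^2+hD_X(u)+O(h^2|x|^2)(|\nabla u|^2+u^2).\tag{9}$$
By (8), the outward flux of the field in (4) through either ray has density
$$-\tfrac12\kappa_v^\pm s^2\big(U_0'^2+(\omega^2-1)U_0^2\big).\tag{10}$$

### The transverse mode

Let $\psi=(2+k)^{1/2}w^{-1/2}e^{-(1+k/2)t}$. Direct calculation gives
$$(\psi_t+\psi)|_{t=0}=0,\qquad-w^{-1}(w\psi_t)_t+(E_*-V)\psi=\tfrac14k^2(1-w^{-2})\psi=O(h^3t)\,\psi.\tag{11}$$
Let $\chi=\chi_0(t-\delta d(s))$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=1$ on $(-\infty,-2]$ and $\chi_0=0$ on $[-1,\infty)$. Set $\Psi=\chi\psi$ on $T$ and $\Psi=0$ elsewhere. Define
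$$Pu(s)=\int u\Psi w\,dt,\qquad\mu(s)=\int\Psi^2w\,dt .$$
Then $\mu\le1$, so $\|Pu\|\le\|u\|$. Also $|\mu-1|+|\mu'|\le Ce^{-cd}$. The function $Pu$ vanishes near the vertices, and
$$(Pu)'=\int\big(u_sw\Psi+u\,(w\Psi)_s\big)dt,\qquad|(w\Psi)_s|+|\Psi_s|\le C(h^2+e^{-cd})e^{-ct}.\tag{12}$$
Put
$$N(u)^2=\ell_0(Pu)+\big(\|u\|^2-\|Pu\|^2\big)+\int_Tu_s^2+\int\rho^{-2}(|\nabla u|^2+u^2).$$

These definitions also make sense on a sector, with $h=0$ and $d(s)=s$, for $u\in H^1(S)$ of bounded support. There we write $b$ and $\Psi^0$ for $B$ and $\Psi$.

**Lemma 6.** On $\Omega_h$, and on any sector,
$$cN(u)^2\le B(u)+C\int e^{-c\rho}u^2 .$$

*Proof.* Let $f=Pu$ and $|u|_s^2=\int_0^{\delta d}u^2w\,dt$. Fix a large $d_0$, and for $d(s)>d_0$ consider the form
$$q_s(u)=\int_0^{\delta d}u_t^2w\,dt-u(s,0)^2 .$$
It is nonnegative when $u(s,0)=0$, so its second eigenvalue is nonnegative. By (11), $\Psi(s,\cdot)$ lies in its operator domain and is a quasimode for $-(E_*-V)$ with error $O(h^3+e^{-cd})$. By the spectral theorem, the first eigenvalue and normalized eigenfunction equal $-(E_*-V)$ and $\Psi$ up to this error. Hence
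$$q_s(u)\ge-(E_*-V)f^2-C(h^3+e^{-cd})|u|_s^2 .\tag{13}$$

On the bounded triangles $T\cap\{d\le d_0\}$ use the trace inequality. Outside $T$ there is no boundary term. Adding up, we find that $B(u)+C\int(h^3+e^{-c\rho})u^2$ controls
$$\int_Tu_s^2+\int Vf^2+\big(\|u\|^2-\|f\|^2\big).$$
By (12) it also controls $\int f'^2$, and by Hardy's inequality $\int(1+d)^{-2}f^2$. Since $|u|_s^2\ge f(s)^2$, it then controls $\int\rho^{-2}u^2$. The term with $h^3\le Ch\rho^{-2}$ can now be absorbed.

It remains to control the weighted gradient. We use the localization formula
$$B(u)=\sum_iB(\phi_iu)-\sum_i\int|\nabla\phi_i|^2u^2,\qquad\sum_i\phi_i^2=1,\tag{14}$$
with $\phi_1=1/(2\rho)$ and $\phi_2=(1-\phi_1^2)^{1/2}$. We have $B(\phi_1u)\ge\frac12\|\nabla(\phi_1u)\|^2-C\|\phi_1u\|^2$. By the part already proved, $B(\phi_2u)\ge-C\int\rho^{-2}u^2$. So $c\int\rho^{-2}|\nabla u|^2\le B(u)+C\int\rho^{-2}u^2$. ∎

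## 4. Coercivity

Let $K'$ be the number of resonant vertices.

**Proposition 7.** For small $h$ there is a subspace $Y\subset H^1(\Omega_h)$ of codimension at most $K+K'$ on which $B(u)\ge cN(u)^2$.

*Proof.* **Step 1: one sector.** Complete the $H^1(S)$ functions of bounded support in the norm given by $\|u\|_{\mathcal X}^2=b(u)+C\int e^{-c\rho}u^2$, with the constants of Lemma 6.

The completion $\mathcal X$ maps continuously into $\{u:u/\rho\in H^1(S)\}$. This map is injective, since an element with zero image is orthogonal to all functions of bounded support. The form $\int e^{-c\rho}u^2$ is compact on $\mathcal X$. So $b$ is represented by the identity minus a compact operator. Let $\mathcal X_0$ be the finite-dimensional sum of its nonpositive eigenspaces.

Suppose $\theta<\pi/2$. By density, the negative index of $b$ equals the rank of the spectral projection of the sector Robin Laplacian on $(-\infty,-1)$. This rank is therefore finite, and it equals $K(\theta)$ by Lemma 4. Elements of the kernel solve (1) with $\omega=1$. By Lemma 4 the kernel has dimension at most one, and it is zero unless $\theta$ is resonant.

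Suppose $\theta\ge\pi/2$. The quadrants $Q_\pm=\{s,t>0\}$ of the two rays are disjoint subsets of $S$, and
$$b(u)=\sum_\pm\int_{Q_\pm}\big(u_s^2+(u_t+u)^2\big)+\int_{S\setminus(Q_+\cup Q_-)}(|\nabla u|^2+u^2).$$
Thus $b\ge0$. A kernel element is a multiple of $e^{-t}$ on each quadrant and vanishes between them. So it is zero if $\theta>\pi/2$, and a multiple of $e^{-t}$ if $\theta=\pi/2$.

In all cases $\dim\mathcal X_0\le K(\theta)+\mathbf 1_{\theta\text{ resonant}}$. Replace a basis of $\mathcal X_0$ by sufficiently close functions of bounded support. On their orthogonal complement we still have $b(u)\ge c\|u\|_{\mathcal X}^2\ge cN(u)^2$. These orthogonality conditions involve only the restriction of $u$ to a fixed ball $|x|<R_0$.

**Step 2: gluing.** Define $Y$ by imposing these conditions in the chart at every vertex. For $R>R_0$ choose a partition $\phi_0^2+\sum_v\phi_v^2=1$ with $\phi_v=1$ for $|x|\le R$ and $\phi_v=0$ for $|x|\ge R^2$. Taking the cutoffs to be functions of $\log|x|$, we can make their gradients $O(1/(\rho\log R))$.

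Let $u\in Y$. For large $R$, Lemma 6 gives $B(\phi_0u)\ge c\int\rho^{-2}(\phi_0u)^2$. For $h\le h_0(R)$, Step 1 and (9) give the same bound for each $\phi_vu$. The constant $c$ does not depend on $R$. By (14),
$$B(u)\ge\big(c-C(\log R)^{-2}\big)\int\rho^{-2}u^2 .$$
Fix $R$ large and apply Lemma 6 once more. ∎

## 5. Lifting boundary functions

Fix a smooth cutoff $\xi$, equal to $1$ near $0$ and with sufficiently small support. In the chart at a resonant vertex put
$$Z_v=\xi(h|x|)\,(U-\Psi^0),$$
where $U$ is Ursell's solution with $\omega=1$. Then $|Z_v|+|\nabla Z_v|\le Ce^{-c|x|}$. For Lipschitz $g\in\mathcal Q$ define
$$Jg=g\Psi+\sum_{v\text{ resonant}}g(v)Z_v .$$
Let $V_v$ be the sum of the two one-sided limits of $V$ at $v$. For $|\lambda|\le1$ put
$$r(g)^2=\|g'\|_\infty^2+\sum_v(h^2+|\lambda|+V_v)\,g(v)^2,$$
$$M(u)^2=\int\rho^{-4}(|\nabla u|^2+u^2)+h\int_Tu_s^2+h^3\|u\|^2 .$$
Since $\rho\le C/h$, we have $M\le CN$.

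Note that $|g(s)|\le|g(v)|+\|g'\|_\infty d(s)$, where $v$ is the nearest endpoint. So, if $f$ vanishes at the vertices and $|f|+|f'|\le e^{-cd}$, then
$$|\ell_\lambda(g,f)|\le Cr(g).\tag{15}$$

**Proposition 8.** Uniformly for small $h$, $|\lambda|\le1$, Lipschitz $g\in\mathcal Q$ and $u\in H^1(\Omega_h)$,
$$|B_\lambda(Jg,u)-\ell_\lambda(g,Pu)|\le Cr(g)M(u),\tag{16}$$
$$|B_\lambda(Jg)-\ell_\lambda(g)|\le Cr(g)^2.\tag{17}$$

*Proof.* For resonant $v$, let $\eta_v=\xi(hs)$ on the two sides issuing from $v$, with $s$ measured from $v$, and $\eta_v=0$ elsewhere. Write $g=\bar g+g_0$ with $\bar g=\sum g(v)\eta_v$. Then
$$r(\bar g)\le Cr(g),\qquad|g_0'|\le Cr(g),\qquad|g_0|\le Cr(g)\,d .$$

**Step 1: proof of (16).** Integration by parts in $t$ gives
$$B_\lambda(g\Psi,u)-\ell_\lambda(g,Pu)=\iint_T\big[g'(A_1u_s+A_2u)+g(A_3u_s+A_4u)\big]dt\,ds+\int gA_5\,u(s,0)\,ds,\tag{18}$$
where
$$A_1=(w^{-1}-w)\Psi,\qquad A_2=-(w\Psi)_s,\qquad A_3=w^{-1}\Psi_s,$$
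$$A_4=-(w\Psi_t)_t+(E_*-V)w\Psi,\qquad A_5=-(\Psi_t+\Psi)|_{t=0}.$$
Let $A_i^0$ be the same expressions with $k=0$, so that $E_*-V=1$. By (11) and (12),
$$|A_1|\le Che^{-ct},\qquad|A_2|\le C(h^2+e^{-cd})e^{-ct},\qquad|A_3^0|+|A_4^0|\le Ce^{-cd-ct},$$
$$|A_3-A_3^0|\le C(h^2+he^{-cd})e^{-ct},\qquad|A_4-A_4^0|\le C(h^3+he^{-cd})e^{-ct}.$$
Both $A_5$ and $A_5^0$ are bounded and supported in $\{d\le2/\delta\}$, and they differ by $O(h)$.

The boundary has length $O(1/h)$. So the Cauchy–Schwarz and trace inequalities give
$$\int e^{-c\rho}(|\nabla u|+|u|)+\int_{d\le2/\delta}|u(s,0)|\,ds+\int_Te^{-ct}(h|u_s|+h^2|u|)\le CM(u).$$
Since $d\le C/h$, these bounds show that (18) for $g_0$ is $O(r(g)M(u))$.

For $\eta_v$, put $\tilde u=\xi(h|x|)u$ in the chart. The cutoffs differ from $1$ only where $|x|\ge c/h$, and $\eta_v'=O(h)$. So, up to $O(h)M(u)$, the right side of (18) equals
$$\iint(A_3^0\tilde u_s+A_4^0\tilde u)+\int A_5^0\,\tilde u(s,0)=b(\Psi^0,\tilde u).$$
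By (9),
$$B_\lambda(Z_v,u)=b(U-\Psi^0,\tilde u)+O(h+|\lambda|)M(u).$$
The two main terms add up to $b(U,\tilde u)=0$. Since $(h+|\lambda|)|g(v)|\le Cr(g)$, this proves (16).

**Step 2: the energy of a resonant vertex.** Write $\eta=\eta_v$, $Z=Z_v$, $W=J\eta$ and $\mathcal D(h)=B(W)-\ell_0(\eta)$. We claim that
$$\mathcal D(h)=-h\kappa_*\sigma_v+O(h^2+V_v).\tag{19}$$
Multiplying (11) by $w\chi^2\psi$ and integrating in $t$ gives
$$\int(\Psi_t^2+E_*\Psi^2)w\,dt-\Psi(s,0)^2=V\mu+\int\chi_t^2\psi^2w\,dt+O(h^3).$$
Using also $\int\eta'^2=O(h)$ and $\psi_s=O(h^2e^{-ct})$, we obtain
$$\mathcal D(h)=\iint\eta^2(w^{-1}\chi_s^2+w\chi_t^2)\psi^2+\int\eta^2V(\mu-1)+B(2\eta\Psi+Z,Z)+O(h^2).$$

Each integrand here contains an exponentially decaying factor. By (9) and $k=h\kappa_v^\pm+O(h^2s)$, each has the form $F_0+hF_1+O(h^2e^{-c|x|})$ in the chart, with $F_0,F_1$ exponentially decaying and independent of $h$. Hence
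$$\mathcal D(h)=q_0+q_1h+O(h^2).$$
The same computation applies when all integrals defining $\mathcal D$ are restricted to $S^R$ and to $s<R$. The resulting coefficients $q_i^R$ tend to $q_i$ as $R\to\infty$.

We now compute $q_i^R$ directly. On $S^R$ we have $W=U+h\dot\Psi+O_R(h^2)$ in $H^1$, where $\dot\Psi$ is supported in the collars and is $O(e^{-ct})$. Let $b^R$ be the part of $b$ over $S^R$. By (9), $q_0^R=b^R(U,U)$ and
$$q_1^R=2b^R(U,\dot\Psi)+\int_{S^R}D_X(U)+\kappa_*\int_{S^R}U^2-R\,(2\kappa_*-\kappa_v^+-\kappa_v^-).$$
The normal derivative of $U$ on the segments and on the arc is exponentially small in $R$. So Green's formula shows that both $b^R$ terms tend to zero.

Next apply (4). By (10) and (6), the rays contribute $-2(\kappa_v^++\kappa_v^-)\Sigma_{K(\theta_v)}+o(1)$. By (8), each segment contributes
$$-\kappa_v^\pm R\int_0^\infty4te^{-2t}dt+o(1)=-\kappa_v^\pm R+o(1).$$
The arc contributes $o(1)$. By the second formula in (6), all terms linear in $R$ cancel. We get $q_0=0$ and
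$$q_1=-2(\kappa_v^++\kappa_v^-)\Sigma_{K(\theta_v)}-4\kappa_*\sum_{j\le K(\theta_v)}\frac1{c_j}.$$
Since $h(\kappa_*-\kappa_v^\pm)=O(V_v)$, this proves (19).

Moreover $\|W\|^2-\|\eta\|^2=O(1)$, and the functions $J\eta_v$ have disjoint supports. So (17) holds for $\bar g$.

**Step 3: general $g$.** We have $Jg_0=g_0\Psi$ and $P(g_0\Psi)=\mu g_0$. The bounds on $g_0$ give $M(g_0\Psi)\le Cr(g)$. By (16), and then (15) applied to $(\mu-1)g_0$,
$$\begin{aligned}B_\lambda(Jg)-B_\lambda(J\bar g)&=B_\lambda(J(g+\bar g),g_0\Psi)\\&=\ell_\lambda(g+\bar g,\mu g_0)+O(r(g)^2)\\&=\ell_\lambda(g)-\ell_\lambda(\bar g)+O(r(g)^2).\end{aligned}$$
This proves (17). ∎

## 6. Proof of Theorem 2

The sides have length at least $c/h$. So on each side, for every $a\ge h$,
$$\|f\|_\infty^2\le C\big(a\|f\|^2+a^{-1}\|f'\|^2\big).\tag{20}$$
In particular,
$$|\ell(f)-\ell_0(f)|\le\tfrac12\ell_0(f)+Ch^2\|f\|^2,\qquad L\ge-Ch^2.\tag{21}$$
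Let
$$\mathcal H=\{\zeta\in\mathcal Q:\ \zeta''=V\zeta\text{ on each side}\}.$$
Since $V\ge0$, we have $\dim\mathcal H=K'$. For both $\ell_0$ and $\ell$, this space is orthogonal to the functions that vanish at all vertices.

**Lemma 9.** Let $h\le\varepsilon\le1$ and $|\lambda|\le\varepsilon^2$. Let $\Pi$ be the spectral projection of $L$ on $(-\infty,\varepsilon^2]$.

(a) If $g\in\operatorname{ran}\Pi$, then $r(g)^2\le C\varepsilon^3\|g\|^2$.

(b) If $\zeta\in\mathcal H$, then $\|\zeta'\|_\infty^2+\sum_vV_v\zeta(v)^2\le Ch^{1/2}\ell_0(\zeta)$.

*Proof.* (a) Let $\|g\|=1$. By (20) and (21),
$$\|Lg\|+\ell_0(g)\le C\varepsilon^2,\qquad\|g\|_\infty^2\le C\varepsilon .$$
This handles the terms $(h^2+|\lambda|)g(v)^2$.

Fix a boundary point $s_0$. Choose $0\le\phi\le1$ with $|\phi'|\le\varepsilon$, equal to $1$ within arc distance $1/\varepsilon$ of $s_0$ and to $0$ beyond $2/\varepsilon$. Test the identity $\ell(g,\cdot)=(Lg,\cdot)$ with $\phi g(g^2+a^2)^{-1/2}\in\mathcal Q$. Drop the nonnegative term containing $g'^2$ and let $a\to0$. As in Kato's inequality, this gives
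$$\int\phi V|g|\le\int\phi|Lg|+\int|\phi'g'|+Ch\|g\|_\infty\le C\varepsilon^{3/2}.$$
Let $I\ni s_0$ be an interval of length $c/\varepsilon$ in one side. Since $g''=Vg-Lg$, we get $\int_I|g''|\le C\varepsilon^{3/2}$. Therefore
$$|g'(s_0)|\le|I|^{-1/2}\|g'\|+\int_I|g''|\le C\varepsilon^{3/2}.$$

If $V_v\neq0$, then $V\ge ch$ on an arc of length $c/h$ issuing from $v$. Take $s_0=v$ and $I$ inside this arc. Then
$$V_vg(v)^2\le Ch\int_I\big(\varepsilon g^2+|gg'|\big)\le C\varepsilon\,\ell_0(g)+C\|g'\|_\infty\int_IV|g|\le C\varepsilon^3 .$$

(b) Use (20) with $a=h^{1/2}$. Apply it to $\zeta'$, noting that $\|\zeta''\|^2\le Ch\,\ell_0(\zeta)$, and to $\zeta$ on the arcs just described. ∎

Let $\varepsilon^2=\tau(|\lambda|+h^2)$, where the large constant $\tau$ is fixed below. We show that, whenever $\varepsilon$ is small enough,
$$K+\mathcal N(L,\lambda-C\varepsilon^3)\le\mathcal N(B,\lambda)\le K+\mathcal N(L,\lambda+C\varepsilon^3).\tag{22}$$

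**The left inequality.** In the chart at $v$ let $\phi_{v,m}=\xi(h|x|)U$, where $U$ is Ursell's solution with index $m\le K(\theta_v)$. These functions span a $K$-dimensional space $\mathcal F$. For $\phi\in\mathcal F$, exponential decay and (9) give
$$B_\lambda(\phi)\le-c\|\phi\|^2,\qquad M(\phi)\le C\|\phi\|,\qquad|P\phi|+|(P\phi)'|\le Ce^{-cd}\|\phi\| .$$
By (15)–(17) and Lemma 9(a), for $g\in\operatorname{ran}\Pi$,
$$B_\lambda(Jg+\phi)\le\ell_\lambda(g)+C\varepsilon^3\|g\|^2-\tfrac c2\|\phi\|^2 .$$
Let $g$ range over the spectral subspace of $L$ below $\lambda-C\varepsilon^3$. The right side is then negative for every nonzero pair $(g,\phi)$. So $(g,\phi)\mapsto Jg+\phi$ is injective, and the min-max principle gives the left inequality.

**The right inequality.** Consider triples $(g,\zeta,y)\in\operatorname{ran}\Pi\times\mathcal H\times Y$ such that $f=\zeta+Py$ satisfies $\Pi f=0$. Put
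$$u=J(g+\zeta)+y,\qquad\Xi=\ell_0(\zeta)+N(y)^2 .$$
Then $\ell_0(f)=\ell_0(\zeta)+\ell_0(Py)\le\Xi$. Since $\Pi f=0$, we have $\varepsilon^2\|f\|^2\le\ell(f)$. For large $\tau$, (21) and (20) now give
$$\varepsilon^2\|f\|^2\le2\Xi,\qquad\zeta(v)^2=f(v)^2\le C\Xi/\varepsilon .\tag{23}$$
Together with Lemma 9(b), this yields $r(\zeta)^2\le C(h^{1/2}+\varepsilon)\Xi$.

Expand $B_\lambda(u)$ by Proposition 8, using $\ell_\lambda(g,f)=0$ and $\ell(\zeta,Py)=0$. With $r=r(g)+r(\zeta)$ we get
$$B_\lambda(u)=\ell_\lambda(g)+\ell(\zeta)+B(y)-\lambda\|f\|^2-\lambda\big(\|y\|^2-\|Py\|^2\big)+O\big(r^2+rN(y)\big).$$
Proposition 7 gives $\ell_0(\zeta)+B(y)\ge c\,\Xi$. By (23) and the definition of $N$,
$$|\ell(\zeta)-\ell_0(\zeta)|\le C\tau^{-1/2}\Xi,\qquad|\lambda|\,\|f\|^2\le2\Xi/\tau,\qquad|\lambda|\big(\|y\|^2-\|Py\|^2\big)\le\varepsilon^2\Xi .$$
The constants here do not depend on $\tau$. Fix $\tau$ large, and then take $\varepsilon$ small. Young's inequality and Lemma 9(a) give
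$$B_\lambda(u)\ge\ell_\lambda(g)-C_1\varepsilon^3\|g\|^2+c\,\Xi .\tag{24}$$
By (23), $\Xi=0$ only if $y=0$ and $\zeta=0$.

Restrict $g$ to the spectral subspace $\mathcal G$ of $L$ for $[\lambda+2C_1\varepsilon^3,\varepsilon^2]$. On all of $\mathcal G\times\mathcal H\times Y$, the map $(g,\zeta,y)\mapsto u$ has Fredholm index
$$\dim\mathcal G+K'-\operatorname{codim}Y\ge\dim\mathcal G-K .$$
Imposing $\Pi f=0$ lowers the index by at most $\operatorname{rank}\Pi$. By (24), the restricted map is injective and $B_\lambda\ge0$ on its range. This range therefore has codimension at most
$$K+\operatorname{rank}\Pi-\dim\mathcal G\le K+\mathcal N(L,\lambda+2C_1\varepsilon^3).$$
This proves (22).

**Conclusion.** Let $\lambda_n=E_n(L)$. Then $|\lambda_n|+h^2\asymp h^2\Lambda_n$, which is small by assumption. Apply (22) at
$$\lambda=\lambda_n\pm C_2(|\lambda_n|+h^2)^{3/2},$$
with $C_2$ large and the constant $c$ in the theorem correspondingly small. We obtain $|E_{K+n}(B)-\lambda_n|\le Ch^3\Lambda_n^{3/2}$. Multiplying by $\gamma^2$ gives the stated estimate.

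By (21), $E_n(L_\gamma)+\gamma\kappa_*\ge-C$. Suppose that $\kappa_*-\kappa\le Cs^p$ along an arc starting at $s=0$. Test functions supported in $0<s<\gamma^{-1/(p+2)}$ give $\Lambda_n=O(\gamma^{2/(p+2)})$ for fixed $n$. One can always take $p=1$, and one can take $p=2$ at an interior maximum. If $\kappa=\kappa_*$ on an arc, then $\Lambda_n=O(1)$. ∎

## 7. Proof of Theorem 1

Let $\phi=\phi_{v,m}$, and let $\omega$ be the corresponding parameter in (1). By (9) and exponential decay,
$$|q(\phi,u)+\omega^2(\phi,u)|\le Ch\|u\|_{H^1},\qquad q(\phi)+\omega^2\|\phi\|^2=h\int_SD_X(U)+O(h^2).\tag{25}$$
By (4), (10) and (5),
$$\frac{q(\phi)}{\|\phi\|^2}=-\omega^2-h\omega^2(\kappa_v^++\kappa_v^-)\,c_m(\Sigma_{m-1}+\Sigma_m)+O(h^2)=h^2\mathcal E_{v,m}+O(h^2).$$

Functions belonging to different vertices have disjoint supports. At one vertex the values of $\omega$ are distinct, and the off-diagonal entries of $q$ and of the Gram matrix are $O(h)$. Hence the eigenvalues of $q|_{\mathcal F}$ are $h^2\mathcal E_{v,m}+O(h^2)$. The min-max principle gives the upper bounds.

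For the lower bounds, let $z\in H^1(\Omega_h)$ be $L^2$-orthogonal to $\mathcal F$. By (25),
$$|q(\phi,z)|\le Ch\|\phi\|\,\|z\|_{H^1}\qquad(\phi\in\mathcal F).$$
Fix $a_1<a_2<-1$, both larger than all the numbers $-\omega^2$.

We claim that $q(z)\ge a_2\|z\|^2$ for small $h$. If this fails for some $z$, the trace inequality gives $\|z\|_{H^1}\le C\|z\|$. Then $q\le(a_2+Ch)\|\cdot\|^2$ on $\mathcal F\oplus\mathbb Rz$. This contradicts $E_{K+1}(q)\to-1$, which follows from Theorem 2.

Combining the claim with the trace inequality gives $q(z)\ge a_1\|z\|^2+c\|z\|_{H^1}^2$. Therefore
$$q(\phi+z)\ge q(\phi)-Ch^2\|\phi\|^2+a_1\|z\|^2 .$$
By min-max, $E_n(q)\ge E_n(q|_{\mathcal F})-Ch^2$ for $n\le K$. Multiply by $\gamma^2$. ∎

## 8. Proof of Theorem 3

We use a standard consequence of Sturm oscillation theory. Fix $\omega>0$. Suppose that on an interval $I$ we have $p\ge\frac12$ and $\int_I(|p-1|+|W-\omega^2|)\le C$. Then the form $\int_I(pf'^2-Wf^2)$, with Dirichlet or Neumann conditions, has
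$$\omega|I|/\pi+O(1)\tag{26}$$
negative eigenvalues. Indeed, the Prüfer angle of a zero-energy solution, defined by $\tan\vartheta=\omega f/(pf')$, satisfies $\vartheta'=(\omega/p)\cos^2\vartheta+(W/\omega)\sin^2\vartheta$. Its total increment is $\omega|I|+O(1)$.

**First formula.** Let $\omega^2=1+E$ and $\alpha(s)=C(h+e^{-cd})$, so that $\int\alpha=O(1)$. Choose $d_0$ so large that $\alpha<\min(|E|,\frac12)$ on $\{d>d_0\}$ for small $h$.

For $g\in H_0^1(\{d>d_0\})$, (11) and (12) give
$$q(g\Psi)-E\|g\Psi\|^2\le\int\big((1+\alpha)g'^2-(\omega^2-\alpha)g^2\big).$$
By (26), this gives the lower bound for the counting function.

Conversely, let $u\in H^1(\Omega_h)$ and $f=Pu$. By (12), (13) and $|u|_s^2\ge f^2$, the part of $q(u)-E\|u\|^2$ over $T\cap\{d>d_0\}$ is at least
$$\int_{d>d_0}\big((1-\alpha)f'^2-(\omega^2+\alpha)f^2\big).$$
The part outside $T$ is nonnegative. On each of the remaining bounded triangles the form is at least $\frac12\|\nabla u\|^2-C\|u\|^2$, which has $O(1)$ negative eigenvalues. Now (26) gives the upper bound.

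**Second formula.** Apply (22) with $\lambda=h(a+\kappa_*)+h^2\kappa_*^2/2$. It shows that $\mathcal N(Q^\gamma,-\gamma^2+a\gamma)-K$ lies between the two numbers $\mathcal N(L_\gamma,a\gamma\pm C\sqrt\gamma)$.

Imposing Dirichlet conditions at boundedly many points changes these numbers by $O(1)$. So it suffices to count, on each side, the negative Dirichlet eigenvalues of $-\partial_s^2-W$, where
$$W=\gamma(\kappa+a'),\qquad a'=a+O(\gamma^{-1/2}).$$

By the hypothesis on $a$, the set $\{|W|\le\gamma^{2/3}\}$ consists of boundedly many intervals of length $O(\gamma^{-1/3})$. These contribute $O(1)$ both to the count and to $\int\sqrt{W_+}$. Intervals on which $W<0$ contribute nothing.

On the other intervals use the Liouville transformation $dy=\sqrt W\,ds$, $f=W^{-1/4}\tilde f$. The form becomes $\int(\tilde f_y^2-(1+\alpha_1)\tilde f^2)\,dy$, where
$$\int|\alpha_1|\,dy\le C\int\big(|W''|W^{-3/2}+W'^2W^{-5/2}\big)ds\le C\gamma^{-1/2}\int_{\kappa+a'>\gamma^{-1/3}}(\kappa+a')^{-5/2}ds\le C .$$
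By (26), the count is $\pi^{-1}\int\sqrt{W_+}\,ds+O(1)$. Finally, the hypothesis makes $a'\mapsto\int\sqrt{(\kappa+a')_+}\,ds$ Lipschitz near $a$. Replacing $a'$ by $a$ therefore costs $O(1)$. ∎
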